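\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\St}{\mathrm{St}}
\renewcommand{\Im}{\mathrm{Im}}
\renewcommand{\Re}{\mathrm{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{The nonlinear Schroedinger equation:\\ soliton dynamics beyond the Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}
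\maketitle

\begin{abstract}
\noindent Benci, Ghimenti and Micheletti showed that the barycenter of a soliton of the nonlinear Schroedinger equation obeys
\[
\ddot q_h(t)+\nabla V(q_h(t))=H_h(t),\qquad H_h\to0\ \text{ as }\ h\to0,
\]
when two scaling exponents satisfy $\alpha>\gamma$. We treat the range $\gamma-1<\alpha\le\gamma$. It contains the usual semiclassical limit, where the known results stop at times of order $|\log h|$. For a smooth equation, a nondegenerate ground state and suitably prepared data we prove
\[
\sup_{|t|\le h^{-k}}|H_h(t)|\le C_k\,h^{2+\alpha-\gamma},
\]
with $k$ arbitrarily large. For $\alpha>\gamma$ we obtain the optimal rate of convergence on the whole time axis, with no nondegeneracy assumption.
\end{abstract}

\tableofcontents

\section{Introduction}

A soliton is a localized wave held together by a nonlinearity. In an external field which varies little over its width, one expects it to keep its shape and to move like a material point. This paper is about how long it does so.

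We work in the setting of Benci, Ghimenti and Micheletti \cite{BGM10}, that is, with the nonlinear Schroedinger equation (NSE) in $\R^N$, $N\ge1$,
\begin{equation}
\left\{
\begin{array}{l}
\displaystyle ih\frac{\partial\psi}{\partial t}=-\frac{h^2}{2}\Delta\psi+\frac1{2h^\alpha}W'(h^\gamma|\psi|)\frac{\psi}{|\psi|}+V(x)\psi,\\[3mm]
\displaystyle\psi(0,x)=\frac1{h^\gamma}(U+w_0)\Big(\frac{x-q_0}{h^\beta}\Big)e^{\frac ih\mathbf v\cdot x},\qquad \beta=1+\frac{\alpha-\gamma}2 .
\end{array}\right.\tag{$P_h$}\label{schr}
\end{equation}
Here $U$ is a \emph{ground state}: a positive radial minimizer of
\[
J(u)=\int\Big(\frac12|\nabla u|^2+W(|u|)\Big)dy\quad\text{on}\quad S_\sigma=\{u\in H^1:\|u\|_{L^2}=\sigma\}.
\]
It solves $-\Delta U+W'(U)=-2\lambda U$ for some $\lambda>0$. The perturbation $w_0$ is complex valued, may depend on $h$, and satisfies $U+w_0\in S_\sigma$. We define the density, the \emph{barycenter} and the error in Newton's law by
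\[
\rho=\frac{|\psi|^2}{\|\psi\|_{L^2}^2},\qquad q_h(t)=\int x\rho(t,x)\,dx,\qquad H_h=\ddot q_h+\nabla V(q_h).
\]
Three numbers govern the problem:
\[
\ell=h^\beta,\qquad\delta=h^{(\alpha-\gamma)/2},\qquad\eps=\ell\delta=h^{1+\alpha-\gamma}.
\]
The soliton has width $\ell$, the ratio of its mechanical energy to its binding energy is $\delta^2$, and $\eps$ is the time scale of its internal oscillations.

The main theorem of \cite{BGM10} states that $\sup_{t\in\R}|H_h(t)|\to0$ for a class of confining potentials, under the assumption $\alpha>\gamma$, which is called crucial there. It means that $\delta\to0$: there is not enough energy to break the soliton. We show that for very long times it is enough that $\eps\to0$, namely that $\alpha>\gamma-1$.

Our basic assumptions are the following.

\begin{description}
\item[(i)] $\psi\in C^0(\R,H^2)\cap C^1(\R,L^2)$ is a solution of (\ref{schr}).

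\item[(ii)] $W\in C^2([0,\infty))$ satisfies
\begin{gather}
W(0)=W'(0)=W''(0)=0,\tag{$W_0$}\\
|W''(s)|\le C(s^{p_0-2}+s^{p-2}),\qquad 2<p_0\le p<2^*,\tag{$W_1$}\\
W(s)\ge-Cs^\nu\ \text{ for large }s,\qquad 2<\nu<2+4/N,\tag{$W_2$}\\
m:=\inf\nolimits_{S_\sigma}J<0.\tag{$W_3$}
\end{gather}

\item[(iii)] $V\in C^2(\R^N)$ has a Hessian bounded on each set $\{V\le E\}$, and
\begin{gather}
V\ge0,\tag{$V_0$}\\
|\nabla V|\le C(1+V)^b\quad\text{for some }b\in(0,1).\tag{$V_1$}
\end{gather}
\end{description}
For $\alpha\le\gamma$ we also need smoothness and nondegeneracy.
\begin{description}
\item[(iv)] $V$ is smooth and its derivatives of each order $\ge2$ are bounded. $W$ is smooth on $(0,\infty)$ and $|W^{(j)}(s)|\le C_js^{p_0-j}$ for $0<s\le1$ and all $j$. The kernel of $L_+=\frac12(-\Delta+W''(U))+\lambda$ is spanned by $\partial_1U,\dots,\partial_NU$, and the radial solution of $L_+Z=U$ satisfies $\int ZU\ne0$.
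\end{description}

Our main result is the following.

\begin{theorem}\label{teo1}
Assume (i)--(iv) and
\[
\gamma-1<\alpha\le\gamma .
\]
Fix $q_0,\mathbf v\in\R^N$ and $K>0$, and consider data such that
\begin{equation}\label{data}
\|w_0\|_{H^1}+\ell\,\||y|w_0\|_{L^2}\le K .
\end{equation}
\begin{enumerate}
\item[(a)] For every $k>0$ there are $n,C,h_0>0$ and profiles $U_h\in S_\sigma$, with $\|U_h-U\|_{H^1}\le C\eps^2$, such that if $h<h_0$ and $\|U+w_0-U_h\|_{L^2}\le\eps^n$, then
\[
|H_h(t)|\le Ch^{2\beta}\qquad\text{for }|t|\le h^{-k}.
\]
\item[(b)] Let $3\le p_0\le p\le2+4/N$. There are $c,C,h_0>0$ such that if $h<h_0$ and $\|w_0\|_{L^2}\le K\eps^2$ (for instance if $w_0=0$), then
\[
|H_h(t)|\le C\eps^2(1+|t|)\qquad\text{for }|t|\le c/\eps .
\]
\end{enumerate}
In both cases the soliton keeps its shape on the same time interval: there are $C^1$ functions $X(t),P(t),\Theta(t)$ such that
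\begin{equation}\label{frame}
\psi(t,x)=\frac1{h^\gamma}\,u\Big(\frac t\eps,\frac{x-X}{\ell}\Big)e^{\frac ih(P\cdot(x-X)+\Theta)}
\end{equation}
with $\|u-U\|_{L^2}\le C\eps^2$.
\end{theorem}

Both statements are cases of Theorem \ref{stab} and Corollary \ref{corH}, where the lifespan is bounded below in terms of the accuracy of the datum.

The second result sharpens the theorem of \cite{BGM10} in its own range. Set $\tilde\psi(t,y)=h^\gamma\psi(t,\ell y)$. The energy per unit mass, counted from the ground state level, is
\[
\cE_h=\frac{J(\tilde\psi)-m}{\sigma^2\delta^2}+\int V\rho\,dx .
\]

\begin{theorem}\label{teo2}
Assume (i)--(iii), $\alpha>\gamma$ and $\cE_h\le K$. Then, for small $h$:
\begin{enumerate}
\item[(a)] there is a curve $X_h\in C^2(\R,\R^N)$ such that, for all $t\in\R$,
\[
\int\min(|x-X_h|,1)\rho\,dx\le C\delta,\qquad|\ddot X_h+\nabla V(X_h)|\le C\delta^{\min(1,2-2b)};
\]
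\item[(b)] if $V(x)\ge c|x|^a$ for large $|x|$, with $a>1$ and $c>0$, then
\[
\sup_{t\in\R}|H_h(t)|\le Ch^{(\alpha-\gamma)\min(1-b,\,1-1/a)} .
\]
\end{enumerate}
\end{theorem}

Some comments on the hypotheses and on the conclusions are in order.

\begin{rem}
Assumption (i) holds if $V\ge0$ has bounded Hessian and $\psi(0)$ is in the domain of $-\Delta+V$; see \cite{Ca03} and \cite[Remark 2]{BGM10}. The profiles $U_h$ lie in $H^2$, decay exponentially and give data satisfying (\ref{data}), so they are admissible.

Condition $(W_3)$ holds for large $\sigma$ as soon as $W$ takes a negative value. Under (ii) one has $J(u)\ge\frac14\|\nabla u\|_{L^2}^2-C$ on $S_\sigma$, ground states exist, and every minimizing sequence is relatively compact in $H^1$ up to translations \cite{Li84,BBGM07}.
\end{rem}

\begin{rem}
The conditions on $W$ and $U$ hold for all the powers $W(s)=-cs^p$ with $c>0$ and $2<p<2+4/N$ \cite{We85,Kw89}. Theorem \ref{teo1} allows both bounded and confining potentials. Nothing is assumed on the internal modes or the resonances of the linearized equation, nor on the classical flow, which may be chaotic.
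\end{rem}

\begin{rem}
The bound $\cE_h\le K$ is the property of the data on which the proof in \cite{BGM10} rests. It is obtained there from $\|w_0\|_{H^1}=O(\delta^2)$ and a bound on the potential energy. Since $U$ is a constrained critical point of $J$, $\|w_0\|_{H^1}=O(\delta)$ suffices. The rates in Theorems \ref{teo1}(a) and \ref{teo2}(b) cannot be improved in general; see Remarks \ref{opt1} and \ref{opt2}.
\end{rem}

\begin{rem}
We do not know whether, for $\alpha\le\gamma$, the restriction on the time can be removed altogether, or whether nondegeneracy can be dropped. For $\alpha\le\gamma-1$ the potential is no longer a small perturbation in the frame of the soliton (see (\ref{equ})), and we make no claim. As in \cite{BGM10}, the estimates concern the equation of motion: over such times $q_h$ need not stay near one fixed Newtonian trajectory.
\end{rem}

We now compare these theorems with earlier work. The case $\alpha=\gamma$, where $\eps=h$, is the standard semiclassical problem. It was studied on bounded time intervals by Bronski and Jerrard \cite{BJ00}, Keraani \cite{Ke06}, and Fr\"ohlich, Gustafson, Jonsson and Sigal \cite{FGJS04}. Ardila and Carles \cite{AC26} recently treated, again on bounded intervals, the three dimensional cubic--quintic equation, which $(W_1)$ excludes. Holmer and Zworski \cite{HZ08} considered the cubic equation on the line with $w_0=0$. They described the solution up to the Ehrenfest time $|t|\le c\vartheta|\log h|$, with an error $h^{2-\vartheta}$ in $H^1$. For the same equation and data and a smooth potential, Theorem \ref{teo1}(b) reaches $|t|\le c/h$, with an error $h^2$ in $L^2$. To our knowledge, no previous result shows that the soliton survives beyond the logarithmic time in a general potential when its mechanical energy is comparable with its binding energy, or larger.

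Longer times are known when the mechanical energy is small. See \cite{JFGS06} for confining potentials, and above all Bambusi and Maspero \cite{BM16}, who control this energy for arbitrary polynomial times. They consider a small Schwartz potential in $\R^3$ and a slow soliton without internal modes or threshold resonances, and they use the dispersion of the radiation. In our situation the radiation may be trapped and hit the soliton again and again. Bonanno \cite{Bo15} studies scalings like those in (\ref{schr}), also for singular potentials and unstable waves. His long time bounds are in the unscaled $L^2$ norm, in which the soliton itself is small, whereas our errors are relative to the mass of the soliton.

For strong binding and bounded potentials, \cite{BGM12} gives equations of motion for all times, with no rate and with an additional force which vanishes only in the sense of distributions. The proof of Theorem \ref{teo2}(a) uses only $\ell\le\delta\to0$, so it covers the scaling of that paper too.

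Several of our tools are borrowed. Modulation and coercivity come from \cite{We85,FGJS04}. The first correction to the profile appears in \cite{HZ08}, and the terms which generate radiation are removed to all orders, in their setting, in \cite{BM16}. The number of quanta is Bogoliubov's \cite{Bog47}, and Section \ref{nf} adapts the block diagonalization of linear adiabatic theory \cite{Ne93}. Almost conservation laws below the energy norm were applied to the stability of free solitons in \cite{CKSTT}. What we add is the use of the number of quanta, corrected to all orders, in place of the energy as a Lyapunov function.

\subsection{Notations}

We regard $L^2=L^2(\R^N,\mathbb C)$ as a \emph{real} Hilbert space. Operators are real linear, and multiplication by $i$ is an operator with $i^*=-i$. We write
\begin{eqnarray*}
&&\la u,v\ra=\Re\int u\bar v,\qquad\|u\|=\|u\|_{L^2},\qquad\la y\ra=(1+|y|^2)^{1/2},\\
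&&L^2_k=\la y\ra^{-k}L^2,\qquad H^1_k=\la y\ra^{-k}H^1\qquad(k\in\mathbb Z),\\
&&f(u)=\tfrac12W'(|u|)u/|u|,\qquad f'(u)=\text{ the real differential of }f,\\
&&2^*=2N/(N-2)\text{ if }N\ge3,\qquad 2^*=\infty\text{ if }N\le2 .
\end{eqnarray*}
The positive constants $c,C$ never depend on $h$, on the time or on the particular datum.

\section{General properties of NSE}

\subsection{First integrals}

Let $\mathbf j=h\,\Im(\bar\psi\nabla\psi)/\|\psi\|^2$ and $\mathbf p=\int\mathbf j\,dx$. We recall some standard consequences of (i)--(iii); see \cite{Ca03} and \cite[Sections 2.1 and 3.1]{BGM10}. The mass is conserved, so $\tilde\psi(t)\in S_\sigma$. The energy is conserved, and it is a sum of three nonnegative terms:
\begin{equation}\label{energy}
\cE_h=\frac{J(|\tilde\psi|)-m}{\sigma^2\delta^2}+\frac12\int\frac{|\mathbf j|^2}{\rho}\,dx+\int V\rho\,dx .
\end{equation}
Moreover
\begin{equation}\label{cont}
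\partial_t\rho+\nabla\cdot\mathbf j=0,\qquad\dot{\mathbf p}=-\int\nabla V\rho\,dx .
\end{equation}
If $\int|x|\rho\,dx<\infty$ at $t=0$, then $\dot q_h=\mathbf p$, and so
\begin{equation}\label{H}
H_h=\nabla V(q_h)-\int\nabla V\rho\,dx .
\end{equation}
Finally, if $x\psi(0)\in L^2$, then $x\psi\in C^0(\R,L^2)$, and (\ref{energy}), (\ref{cont}) give
\begin{equation}\label{moment}
\Big|\frac d{dt}\Big(\int|x-q_0|^2\rho\,dx\Big)^{1/2}\Big|\le\sqrt{2\cE_h}.
\end{equation}

\subsection{The frame of the soliton}

Let $X,P,\Theta$ be any $C^1$ functions, and define $u(s,y)$ by (\ref{frame}), where $s=t/\eps$ and $y=(x-X)/\ell$. Substituting in (\ref{schr}) and multiplying by $\delta^2$, we get
\begin{equation}\label{equ}
i\partial_su=-\frac12\Delta u+\lambda u+f(u)+\eps^2Qu+i\mathbf a\cdot\nabla u+(\mathbf b\cdot y+b_0)u .
\end{equation}
Here
\[
Q(X,y)=\frac{V(X+\ell y)-V(X)-\ell\nabla V(X)\cdot y}{\ell^2}
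\]
is the tidal potential, $b_0=\delta^2(\dot\Theta+V(X)+\frac12|P|^2-P\cdot\dot X)-\lambda$, and $\mathbf a,\mathbf b$ are defined by
\begin{equation}\label{ab}
\frac{dX}{ds}=\eps P+\ell\mathbf a,\qquad\frac{dP}{ds}=-\eps\nabla V(X)+\delta^{-1}\mathbf b .
\end{equation}
Under (iv), $Q$ and each of its derivatives in $X$ are bounded by $C|y|^2$, uniformly in $X$ and $\ell$.

\subsection{A heuristic explanation}

This subsection only motivates the proof and is not used in it. Write $u=U+w$. One usually controls $w$ by its energy in the moving frame, which is comparable with $\|w\|_{H^1}^2$. Far from the soliton the tidal force accelerates the radiation, and the resulting bound on this energy grows like $e^{Ct}$. This is the origin of the logarithmic time.

A force does not change the \emph{mass} of the radiation. That mass is not conserved either, since near the soliton the equation couples $w$ with $\bar w$. However, the number of quanta (energy divided by frequency, mode by mode) is conserved by the linearized flow when $V=0$, and it differs from $\|w\|^2$ by a localized term. So it feels the tidal potential only where this is small and slowly varying. Since the creation of quanta requires frequencies of order one, their number should be an adiabatic invariant to all orders in $\eps$.

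\section{Preliminary results}

\subsection{A concentration estimate}

The following quantitative form of the concentration lemma of \cite{BGM10} is needed only for Theorem \ref{teo2}.

\begin{lemma}\label{tail}
Assume (ii). There are $c_0,C>0$ such that for every $u\in S_\sigma$ with $u\ge0$ and $J(u)\le m+c_0$ there is $\hat y\in\R^N$ with
\[
\int_{|y-\hat y|>R}u^2\,dy\le C\big(J(u)-m+R^{-2}\big)\qquad\text{for all }R>0 .
\]
\end{lemma}

\textbf{Proof.} Let $\tau>0$. By the compactness of minimizing sequences there are $c_0,R_0$ such that every $u$ as above satisfies, for some $\hat y$,
\[
\|u\|_{L^r(|y-\hat y|>R_0)}^{r-2}\le\tau\qquad\text{for }r=p_0,\,p .
\]
For $R\ge R_0$ take $\chi_1,\chi_2\ge0$ with $\chi_1^2+\chi_2^2=1$ and $|\nabla\chi_i|\le C/R$, such that $\chi_2=0$ for $|y-\hat y|\le R$ and $\chi_2=1$ for $|y-\hat y|\ge2R$. Since $1-\chi_1\le\chi_2^2$, $(W_0)$ and $(W_1)$ give $W(u)\ge W(\chi_1u)-C\chi_2^2(u^{p_0}+u^p)$. By the H\"older and Sobolev inequalities,
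\[
J(u)\ge J(\chi_1u)+\frac12\|\nabla(\chi_2u)\|^2-CR^{-2}-C\tau\|\chi_2u\|_{H^1}^2 .
\]
If $\|v\|^2=\vartheta\sigma^2$ with $0<\vartheta\le1$, then $v(\vartheta^{1/N}\cdot)\in S_\sigma$ and $m\le J(v(\vartheta^{1/N}\cdot))\le J(v)/\vartheta$. Hence
\[
J(\chi_1u)\ge m+|m|\sigma^{-2}\|\chi_2u\|^2 .
\]
Fixing $\tau$ small, we get $\|\chi_2u\|^2\le C(J(u)-m+R^{-2})$. For radii below $2R_0$ the claim is trivial. \hfill$\square$

\subsection{The number of quanta}

In the rest of this section we assume (ii)--(iv).

Let $\cS$ be the Fr\'echet space of the continuous functions $\phi$ such that $\sup e^{-\kappa|y|}|\phi|/U<\infty$ for every $\kappa>0$. Set
\[
L=-\frac12\Delta+\lambda+f'(U),\qquad A_0=-iL .
\]
For real $w_1,w_2$ we have $L(w_1+iw_2)=L_+w_1+iL_-w_2$, where $L_-=\frac12(-\Delta+W'(U)/U)+\lambda$. The potentials in $L_\pm$ tend to $\lambda$ at infinity. So elliptic regularity and comparison with exponentials outside a large ball give $|y|^{-1}\log U\to-\sqrt{2\lambda}$ and
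\begin{equation}\label{decay}
\phi\in H^2,\quad L\phi\in\cS\quad\Longrightarrow\quad\phi,\nabla\phi,\Delta\phi\in\cS .
\end{equation}
By the closed graph theorem the seminorms on the right are controlled by $\|\phi\|$ and by those of $L\phi$.

Let $\cH_0$ be the real span of $iU,Z,\partial_jU,iy_jU$ $(1\le j\le N)$. Since
\[
A_0(iU)=A_0\partial_jU=0,\qquad A_0Z=-iU,\qquad A_0(iy_jU)=-\partial_jU,
\]
$\cH_0$ is invariant and $A_0^2=0$ on it. Put $e_0=U$, and let $e_1,\dots,e_{2N+1}$ be the functions $y_jU$, $i\partial_jU$, $iZ$. Together they are a basis of $i\cH_0$. Let $\cH_c=(i\cH_0)^\perp$. By (iv) the form $\la i\cdot,\cdot\ra$ is nondegenerate on $\cH_0$. Hence $L^2=\cH_0\oplus\cH_c$, and the corresponding projections $\Pi_0,\Pi_c$ commute with $A_0$.

We recall Weinstein's inequality \cite{We85}:
\begin{equation}\label{coer}
\la Lw,w\ra\ge c\|w\|_{H^1}^2\qquad\text{for }w\in\cH_c\cap H^1 .
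\end{equation}
Indeed $L_-\ge0$, and its kernel $\R U$ is not orthogonal to $Z$. By minimality, $L_+\ge0$ on $U^\perp$. If $w_1\perp U$ and $\la L_+w_1,w_1\ra=0$, then $L_+w_1\in\R U$, so $w_1$ is a combination of $Z$ and the $\partial_jU$. It vanishes if it is orthogonal to $U$ and to the $y_jU$. Thus $L$ is positive on $\cH_c$, and (\ref{coer}) follows because its essential spectrum is $[\lambda,\infty)$.

We need three classes of operators, each with its natural seminorms:
\begin{itemize}
\item $F\in\cK_0$ if $F$ is bounded from $L^2_{-k}$ to $L^2_k$ for every $k$;
\item $F\in\cK$ if $F$ and $F^*$ are bounded from $L^2_{-k}$ to $H^1_k$ for every $k$;
\item $F\in\cP$ if $F=-i\chi+F_0$, where $F_0\in\cK_0$ and $\chi$ is a real function with $|\chi|\le C\la y\ra^2$.
\end{itemize}
Note that $\Pi_0\in\cK$, and that $\cK_0$ is stable under multiplication by $\cP$ on both sides.

\begin{lemma}\label{quanta}
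There is an operator $\cI=\Pi_c\cI\Pi_c$, commuting with $A_0$, such that
\[
\cI+i\in\cK,\qquad\cI^2=-\Pi_c,\qquad\la i\cI w,w\ra\ge c\|\Pi_cw\|^2\quad\text{for all }w\in L^2 .
\]
\end{lemma}

\textbf{Proof.} \emph{Step 1. The resolvent.} Write $A_0=A_f+A_U$, with $A_f=-i(\lambda-\frac12\Delta)$ and $A_U=-if'(U)\in\cK_0$. For $\tau\in\R$ the operator $R_f(\tau)=(\tau-A_f)^{-1}$ is the Fourier multiplier $(\tau+i\lambda+i|\xi|^2/2)^{-1}$. So, for each $k\in\mathbb Z$, $R_f$ and $R_f^*$ have norm
\begin{equation}\label{res}
O(\la\tau\ra^{-1})\text{ from }L^2_k\text{ to }L^2_k,\qquad O(\la\tau\ra^{-1/2})\text{ from }L^2_k\text{ to }H^1_k .
\end{equation}
Since $A_U$ is relatively compact and $\cH_0$ has finite dimension, $\tau-A_0$ is Fredholm of index zero from $\cH_c\cap H^2$ to $\cH_c$. For $r\in\cH_c\cap H^2$ we have
\begin{equation}\label{pos}
\la ir,(\tau-A_0)r\ra=\la Lr,r\ra\ge c\|r\|^2 .
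\end{equation}
Hence $R(\tau)=(\tau-A_0)^{-1}\Pi_c$ exists and is bounded on $L^2$, uniformly in $\tau\in\R$. The resolvent identity, used twice, gives
\begin{equation}\label{resid}
R=R_f\Pi_c+R_f\,A_U(\Pi_c+RA_U)\,R_f .
\end{equation}
The factor $A_U(\Pi_c+RA_U)$ is bounded in $\cK_0$. So the last term of (\ref{resid}) is $O(\la\tau\ra^{-3/2})$ in $\cK$, and $R,R^*$ also satisfy (\ref{res}).

\emph{Step 2. Definition of $\cI$.} As $\tau_0\to\infty$, $\frac1\pi\int_{-\tau_0}^{\tau_0}R_f\,d\tau\to-i$ strongly. By (\ref{resid}) the strong limit
\begin{equation}\label{defI}
\cI=\lim_{\tau_0\to\infty}\frac1\pi\int_{-\tau_0}^{\tau_0}R(\tau)\,d\tau
\end{equation}
exists and belongs to $-i\Pi_c+\cK=-i+\cK$. It commutes with $R(0)$ and $\Pi_0$, hence with $A_0$.

Give $\cH_c\cap H^1$ the scalar product $\la L\cdot,\cdot\ra$. On this space $R(0)$ is bounded, injective and skew-symmetric, because $\la LR(0)w,w'\ra=-\la iw,w'\ra$. So $A_0$ is skew-adjoint there, and by the spectral theorem $\cI=A_0|A_0|^{-1}$ there. By density, $\cI^2=-\Pi_c$ on $L^2$.

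\emph{Step 3. Positivity.} The spaces $\cH_0$ and $\cH_c$ are orthogonal for $\la i\cdot,\cdot\ra$. Thus (\ref{pos}) gives $\la iR(\tau)w,w\ra\ge0$ for all $w$, and the symmetry of $L$ gives $(iR(\tau))^*=iR(-\tau)$. Hence $i\cI$ is bounded, symmetric and nonnegative. It follows that
\[
\|\Pi_cw\|^2=\|\cI^2w\|^2\le C\|i\cI w\|^2\le C\la i\cI w,w\ra .
\]
\hfill$\square$

The form $\la i\cI w,w\ra$ is the number of quanta. The next lemma removes from a perturbation the part which does not commute with $\cI$.

\begin{lemma}\label{homol}
For every $F\in\cP$ there are $\hat F\in\cP$, commuting with $\cI$, and $Y\in\cK$, bounded on $H^2$, such that
\[
[A_0,Y]+F=\hat F .
\]
Both depend linearly and continuously on $F$.
\end{lemma}

\textbf{Proof.} The operator $\hat F=\Pi_0F\Pi_0+\frac12(\Pi_cF\Pi_c-\cI F\cI)$ commutes with $\cI$. We have $F-\hat F=F_1+F_2+F_3$, where
\[
F_1=\tfrac12(\Pi_cF\Pi_c+\cI F\cI),\qquad F_2=\Pi_cF\Pi_0,\qquad F_3=\Pi_0F\Pi_c .
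\]
These three operators are in $\cK_0$. For $F_1$ this is because $\Pi_c-1$ and $\cI+i$ are in $\cK$, and the two terms containing $\chi$ alone cancel. In particular $\hat F\in\cP$. Also $F_1\cI=-\cI F_1$. Set
\begin{gather*}
Y^{(1)}=\frac1{2\pi}\int_\R R(\tau)\,\cI F_1\,R(\tau)\,d\tau,\\
Y^{(2)}=R(0)F_2-R(0)^2F_2A_0\Pi_0,\qquad Y^{(3)}=-F_3R(0)+A_0F_3R(0)^2 .
\end{gather*}
By (\ref{res}) the integral converges in $\cK$, and $Y^{(2)},Y^{(3)}\in\cK$. If $G=\Pi_cG\Pi_c$ is bounded, then $[A_0,RGR]=RG-GR$. Since $A_0$ is closed, (\ref{defI}) shows that $Y^{(1)}$ preserves $H^2$ and
\[
[A_0,Y^{(1)}]=\tfrac12(\cI^2F_1-\cI F_1\cI)=-F_1 .
\]
From $A_0R(0)=-\Pi_c$ and $A_0^2\Pi_0=0$ we get $[A_0,Y^{(j)}]=-F_j$ for $j=2,3$. So $Y=Y^{(1)}+Y^{(2)}+Y^{(3)}$ solves the equation. It is bounded on $H^2$ because $Y$ and $[A_0,Y]$ are bounded on $L^2$. \hfill$\square$

\subsection{The dressed soliton}

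We now correct $U$ so as to take the tidal potential into account to high order. Let $z=(X,P)$ and
\[
\Omega_E=\{z:\ |P|^2+V(X)<E\}.
\]
On $\Omega_E$ both $P$ and $\nabla V(X)$ are bounded. In this subsection and in the next one, $\eps$ and $\ell\in(0,1]$ are independent parameters. A \emph{symbol} is a smooth function of $z$ with values in a Fr\'echet space, depending on $\ell$ but not on $\eps$, which is bounded on every $\Omega_E$ uniformly in $\ell$, together with each of its derivatives. The remainders $O(\eps^j)$ are uniform in the same sense. We fix an integer $n\ge1$.

\begin{prop}\label{dressed}
There are
\[
\Phi=U+\sum_{j=2}^{2n}\eps^j\phi_j,\qquad(\mathbf g,g)=\sum_{j=0}^{2n-2}\eps^j(\mathbf g_j,g_j),
\]
where $\phi_j,\nabla\phi_j,\Delta\phi_j$ are symbols in $\cS$ and $(\mathbf g_j,g_j)$ are symbols in $\R^N\times\R$, with the following properties. Put
\[
\tilde Q=Q+\mathbf g\cdot y+g,\qquad D=P\cdot\nabla_X+(\ell\mathbf g-\nabla V(X))\cdot\nabla_P .
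\]
Then $\|\Phi\|^2=\sigma^2+O(\eps^{2n+1})$ and, in $L^2$,
\begin{equation}\label{eqPhi}
i\eps D\Phi=-\frac12\Delta\Phi+\lambda\Phi+f(\Phi)+\eps^2\tilde Q\Phi+O(\eps^{2n+1}).
\end{equation}
Moreover there is $A=A_0+\sum_{j=2}^{2n}\eps^jA_j$, with $A_j$ symbols in $\cP$ and $iA$ symmetric, such that
\begin{equation}\label{defA}
-i\Big(-\frac12\Delta+\lambda+f'(\Phi)+\eps^2\tilde Q\Big)-A=O(\eps^{2n+1})
\end{equation}
as a bounded operator on $L^2$.
\end{prop}

\textbf{Proof.} \emph{Step 1. Expansion of the nonlinearity.} By (iv), $f$ is smooth away from $0$ and $|f^{(l)}(u)|\le C_l|u|^{p_0-1-l}$ on bounded sets. Let $\phi=\sum_{j\ge2}\eps^j\phi_j$ be a finite sum whose coefficients are symbols in $\cS$. The coefficients of the formal expansion of $f(U+\phi)$ in $\eps$ are linear combinations of terms $f^{(l)}(U)[\phi_{j_1},\dots,\phi_{j_l}]$. These are bounded by $C_\kappa U^{p_0-1}e^{\kappa|y|}$ for every $\kappa>0$, and they are symbols in $\cS$.

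The remainder after order $j$ is bounded by $C_\kappa\eps^{j+1}U^{p_0-1}e^{\kappa|y|}$. Where $|\phi|\le U/2$, this is Taylor's formula. Elsewhere $1\le C_\kappa\eps e^{\kappa|y|}$ for every $\kappa>0$. There we bound $f(U+\phi)$ and each term of the expansion by $C_\kappa U^{p_0-1}e^{\kappa|y|}$, and we multiply by the $(j+1)$-th power of this inequality.

The same argument applies to $f'(U+\phi)$, with $U^{p_0-2}$ in place of $U^{p_0-1}$. Its coefficients are exponentially decaying symmetric matrices, and its remainders are estimated in $L^\infty$. This will give (\ref{defA}).

\emph{Step 2. Induction.} Call defect the left side of (\ref{eqPhi}) minus the four explicit terms on the right. Suppose that the coefficients up to $\phi_{j-1},\mathbf g_{j-3},g_{j-3}$ have been chosen in such a way that, for the corresponding partial sums,
\[
\text{defect}=\eps^jF_j+O(\eps^{j+1}),\qquad\|\Phi\|^2=\sigma^2+\eps^jm_j+O(\eps^{j+1}).
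\]
This is true for $j=2$, with $\Phi=U$. By Step 1, $F_j$ is a symbol in $\cS$. The scalar product of the defect with $i\Phi$ equals $\frac\eps2D\|\Phi\|^2=O(\eps^{j+1})$. Therefore $\la F_j,iU\ra=0$.

Adding the next coefficients changes $i\eps D\Phi$ by $O(\eps^{j+1})$. So the terms of order $j$ disappear if
\[
L\phi_j+(\mathbf g_{j-2}\cdot y+g_{j-2})U=F_j,\qquad2\la\phi_j,U\ra=-m_j .
\]
The imaginary part of the first equation is solvable, since $\Im F_j\perp\ker L_-$. As $\la y_kU,\partial_lU\ra=-\frac12\sigma^2\delta_{kl}$, exactly one $\mathbf g_{j-2}$ makes the real part solvable. Take $\phi_j\perp\ker L$. A change of $g_{j-2}$ adds a multiple of $Z$ to $\phi_j$, so exactly one $g_{j-2}$ gives the second equation. The solution is a fixed linear function of $(F_j,m_j)$, which is continuous by (\ref{decay}). Hence it consists of symbols. \hfill$\square$

\subsection{The quanta of the dressed soliton}\label{nf}

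\begin{prop}\label{normal}
There are $T=1+\sum_{j=2}^{2n}\eps^jY_j$ and $\hat A=A_0+\sum_{j=2}^{2n}\eps^j\hat A_j$, with $Y_j$ symbols in $\cK$ and $\hat A_j$ symbols in $\cP$, such that $\hat A$ commutes with $\cI$ and $\Pi_0$, and
\begin{align}
AT-\eps DT-T\hat A&=O(\eps^{2n+1})\quad\text{in }\cK_0,\label{conj}\\
\Pi_c^*T^*\Phi&=O(\eps^{2n+1})\quad\text{in }L^2.\label{gauge}
\end{align}
For $z\in\Omega_E$ and small $\eps$, the operator $\cB=T\cI T^{-1}$ preserves $H^2$, the operators $i\cB-1$ and $\nabla_z\cB$ are bounded in $\cK$, and
\begin{equation}\label{eqB}
\eps D\cB-[A,\cB]=O(\eps^{2n+1})\quad\text{in }\cK_0 .
\end{equation}
\end{prop}

\textbf{Proof.} For $2\le j\le2n$, the coefficient of $\eps^j$ on the left of (\ref{conj}) is $[A_0,Y_j]+F_j-\hat A_j$, where now
\[
F_j=A_j+\sum_{l=2}^{j-2}(A_{j-l}Y_l-Y_l\hat A_{j-l})-\big(\text{coefficient of }\eps^{j-1}\text{ in }DT\big).
\]
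This is a symbol in $\cP$ which involves only the previous coefficients of $T$ and $\hat A$. Lemma \ref{homol} gives $Y_j$ and $\hat A_j$. Each of the remaining terms, of order $>2n$, contains some $Y_l$ or a derivative of it and does not contain $A_0$, so it is a symbol in $\cK_0$. This proves (\ref{conj}). Since $\Pi_0=1+\cI^2$, $\hat A$ commutes with $\Pi_0$.

By gauge invariance, $f'(\Phi)(i\Phi)=if(\Phi)$. So (\ref{eqPhi}) and (\ref{defA}) give $\eps D\Phi+A^*\Phi=O(\eps^{2n+1})$. Combining this with the adjoint of (\ref{conj}), we see that $\xi=\Pi_c^*T^*\Phi$ satisfies
\[
\eps D\xi+\hat A^*\xi=O(\eps^{2n+1}).
\]
Now $\xi$ is a polynomial $\sum\eps^j\xi_j$. If $j\le2n$ and the coefficients before $\xi_j$ vanish identically, then $A_0^*\xi_j=0$. The range of $A_0$ contains $\cH_c$, so $\xi_j=\Pi_c^*\xi_j=0$. This proves (\ref{gauge}).

For small $\eps$, $T$ is invertible on $L^2$ and on $H^2$. With $Y=T-1$ we have $T^{-1}-1=-Y+YT^{-1}Y=O(\eps^2)$ in $\cK$. The bounds on $\cB$ follow. Finally $\eps D\cB=[(\eps DT)T^{-1},\cB]$, and $T\hat AT^{-1}$ commutes with $\cB$. Thus (\ref{eqB}) follows from (\ref{conj}). \hfill$\square$

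\section{The final results}

\subsection{Stability of the dressed soliton}

Define
\[
\mu=\max\Big(0,\frac{N(p-2)}2-2\Big),\qquad\theta=\min(1,\ p_0-2,\ p-2-\mu).
\]
Then $\theta\le4/N$, and $\theta>0$ because $p<2^*$.

\begin{theorem}\label{stab}
Assume (i)--(iv), $\gamma-1<\alpha\le\gamma$ and (\ref{data}). Fix $n\ge1$, and let $\Phi$ be given by Proposition \ref{dressed}. There are $c,C,h_0>0$ with the following property. Let $h<h_0$, and let $\eta$ satisfy
\[
\|U+w_0-\Phi(q_0,\mathbf v)\|\le\eta,\qquad\eta\ge\eps^n,\qquad\eta_*:=\delta^\mu\eta^\theta\le c .
\]
Then for $|t|\le c\,\eps/\eta_*$ the solution has the form (\ref{frame}), with $X,P,\Theta$ of class $C^1$ and
\[
\|u-\Phi(X,P)\|\le C\eta,\qquad|P|^2+V(X)\le C .
\]
\end{theorem}

\textbf{Proof.} We consider $s\ge0$; for $s\le0$ one changes the sign on the right of (\ref{damp}) below. Note that $\ell\le1\le\delta$, $\eps^{2n+1}\le\eta^2$ and $\eta\le\eta_*$.

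\medskip\noindent\emph{Step 1. A priori bounds.} Since $V$ grows at most quadratically, (\ref{data}) gives $\cE_h\le C$. Thus, in any frame and at any time,
\[
\|(\nabla+i\delta P)u\|=\|\nabla\tilde\psi\|\le C\delta,\qquad\int V(X+\ell y)|u|^2dy\le C .
\]
Suppose that $\|u-U\|\le\sigma/4$. Then $u$ and its Fourier transform have $L^2$ norm at least $\sigma/2$ in a fixed ball. By $(V_1)$, $(1+V)^{1-b}$ is Lipschitz. Hence, for a fixed constant $E$,
\begin{equation}\label{apriori}
|P|^2+V(X)\le E-1,\qquad\|\nabla u\|\le C\delta .
\end{equation}
All the estimates on symbols will be used on this $\Omega_E$.

\medskip\noindent\emph{Step 2. Choice of the frame.} Set
\begin{gather*}
w=u-\Phi(z),\qquad\zeta=T(z)^{-1}w,\qquad\cR=f(\Phi+w)-f(\Phi)-f'(\Phi)w,\\
M=(M_1,M_2,M_3)=(\mathbf a,\ \mathbf b-\eps^2\mathbf g,\ b_0-\eps^2g),\\
\Gamma_M=M_1\cdot\nabla-i(M_2\cdot y+M_3),\qquad D_M=\ell M_1\cdot\nabla_X+\delta^{-1}M_2\cdot\nabla_P .
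\end{gather*}
By (\ref{ab}), $d/ds=\eps D+D_M$ on functions of $z$. By (\ref{equ}), (\ref{eqPhi}) and (\ref{defA}),
\begin{equation}\label{eqw}
\partial_sw=Aw+\Gamma_M(\Phi+w)-D_M\Phi-i\cR+O(\eta^2),
\end{equation}
where the last term is estimated in $L^2$ and does not depend on $M$. By (i), (\ref{data}) and the equation, $V\psi$ and $x\psi$ are continuous in $L^2$. So $w$ is $C^1$ in $L^2$ and continuous in $H^2$, and $yw,Qw\in L^2$. This justifies the computations below.

We have $\la\hat A\zeta,e_j\ra=\la\Pi_0\hat A\zeta,e_j\ra=\la\hat A\Pi_0\zeta,e_j\ra$. Also $(T^*)^{-1}e_j=e_j+O(\eps^2)$ in $H^1_1$. So (\ref{eqw}) and (\ref{conj}) give
\begin{equation}\label{modul}
\begin{split}
\frac d{ds}\la\zeta,e_j\ra={}&\la\Gamma_MU,e_j\ra+O\big((\eps^2+\|w\|)|M|\big)\\
&+O\big(\|\Pi_0\zeta\|+\|\cR\|_{H^{-1}}+\eta^2\big).
\end{split}
\end{equation}
The first line on the right is linear in $M$, and the second does not depend on $M$. For $j=1,\dots,2N+1$ the numbers $\la\Gamma_MU,e_j\ra$ are the components of
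\[
\big(-\tfrac12\sigma^2M_1,\ \tfrac12\sigma^2M_2,\ -\la Z,U\ra M_3\big).
\]
Therefore, for small $\eps$ and $c_1$, on the open set where $z\in\Omega_E$ and $\|w\|<c_1$ the conditions
\begin{equation}\label{damp}
\frac d{ds}\la\zeta,e_j\ra=-\la\zeta,e_j\ra,\qquad j=1,\dots,2N+1,
\end{equation}
determine $M$ as a continuous function of $(s,X,P,\Theta)$. This is an ordinary differential equation for $(X,P,\Theta)$. By Peano's theorem it has a maximal solution starting from $(q_0,\mathbf v,\mathbf v\cdot q_0)$, for which $\|w(0)\|\le\eta$. By (\ref{apriori}), $z$ stays away from $\partial\Omega_E$, and for fixed $h$ the right side of the equation stays bounded. So this solution continues as long as $\|w\|\le c_1/2$.

\medskip\noindent\emph{Step 3. Estimate of the parameters.} By (\ref{damp}), $|\la\zeta,e_j\ra|\le C\eta e^{-s}$ for $j\ge1$. From $\|\Phi+w\|=\sigma$ we get $|\la\Phi,w\ra|\le C(\|w\|^2+\eta^2)$. On the other hand, by (\ref{gauge}),
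\[
\la\Phi,w\ra=\la T^*\Phi,\Pi_0\zeta\ra+O(\eta^2)=\la\zeta,e_0\ra+O(\eps^2\|\Pi_0\zeta\|+\eta^2).
\]
Since $\|\Pi_0\zeta\|$ is comparable with $\sum_{j\ge0}|\la\zeta,e_j\ra|$, we obtain
\begin{equation}\label{zero}
\|\Pi_0\zeta\|\le C(\eta e^{-s}+\|w\|^2+\eta^2).
\end{equation}
Then (\ref{modul}) and (\ref{damp}) give
\begin{equation}\label{estM}
|M|\le C(\eta e^{-s}+\|w\|^2+\eta^2+\|\cR\|_{H^{-1}}).
\end{equation}

From now on we suppose that
\begin{equation}\label{boot}
\|w(s)\|\le\Lambda\eta\quad\text{on }[0,s_*],\qquad s_*\le c/\eta_* .
\end{equation}
We shall choose first $\Lambda\ge2$ and then $c$, and improve this bound to $\Lambda\eta/2$. By continuity this proves the theorem. Below, $C$ does not depend on $\Lambda$ or $c$, and $C_\Lambda$ does not depend on $c$.

\medskip\noindent\emph{Step 4. Estimate of the nonlinear terms.} Let $I\subset[0,s_*]$ be an interval of length at most $1$. For $r\in\{2+\theta,p\}$ define $\bar r$ by $2/\bar r=N(1/2-1/r)$. Let $\St(I)$ be the intersection of $L^\infty(I,L^2)$ with the two spaces $L^{\bar r}(I,L^r)$, and let $\St'(I)$ be the sum of the two spaces $L^{\bar r'}(I,L^{r'})$. By the Sobolev inequality, $\St'(I)\subset L^1(I,H^{-1})$.

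The map $f'$ is $\theta$-H\"older continuous on bounded sets. Together with $(W_1)$, this gives
\[
|\cR|\le C(|w|^{1+\theta}+|w|^{p-1}).
\]
If $r\le2+4/N$, then $r\le\bar r$, and H\"older's inequality in time gives $\||w|^{r-1}\|_{L^{\bar r'}L^{r'}}\le\|w\|_{\St}^{r-1}$. If $p>2+4/N$, we use the inequality $\|w\|_{L^p}\le C\|w\|^{1-2/\bar p}\|\nabla w\|^{2/\bar p}$, (\ref{apriori}) and $2(p-\bar p)/\bar p=\mu$ to get
\[
\||w|^{p-1}\|_{L^{\bar p'}L^{p'}}\le\|w\|_{L^{\bar p}L^p}^{\bar p-1}\|w\|_{L^\infty L^p}^{p-\bar p}\le C\delta^\mu\|w\|_{\St}^{p-1-\mu}.
\]
In all cases,
\begin{equation}\label{nonlin}
\|\cR\|_{\St'(I)}\le C\delta^\mu\|w\|_{\St(I)}^{1+\theta}\qquad\text{if }\|w\|_{\St(I)}\le1 .
\end{equation}

By a theorem of Fujiwara \cite{Fu80}, for $V$ as in (iv) there is $t_0>0$ such that the propagator of $ih\partial_t\psi=-\frac{h^2}2\Delta\psi+V\psi$ maps $L^1$ to $L^\infty$ with norm at most $C|ht|^{-N/2}$, for $0<|t|\le t_0$ and $0<h\le1$. Equation (\ref{equ}) without the term $f(u)$ is this linear equation, written in the variables (\ref{frame}). Since $h\eps=\ell^2$, its propagator from time $s'$ to time $s$ maps $L^1$ to $L^\infty$ with norm at most $C|s-s'|^{-N/2}$, for $|s-s'|\le t_0/\eps$. It is also unitary on $L^2$. So it satisfies the Strichartz estimates on $I$ \cite{KT98}, with constants independent of $h$ and of the frame. That is, the $\St(I)$ norm of a solution is controlled by the $L^2$ norm of its initial value and by the norm of the source in $L^1(I,L^2)+\St'(I)$.

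By (\ref{eqw}), $w$ solves this linear equation with a source equal to $\cR$ plus a term of $L^2$ norm at most $C(\|w\|+|M|+\eta^2)$. If $\Lambda\eta\le1$, (\ref{estM}) and (\ref{boot}) give
\[
\|w\|_{\St(I)}\le C\Lambda\eta+C\|\cR\|_{\St'(I)} .
\]
The left side is a continuous function of the right endpoint of $I$. So, by (\ref{nonlin}), if $c$ is small in terms of $\Lambda$,
\begin{equation}\label{stri}
\|w\|_{\St(I)}\le C\Lambda\eta,\qquad\|\cR\|_{\St'(I)}\le C_\Lambda\eta_*\eta .
\end{equation}

\medskip\noindent\emph{Step 5. The number of quanta is almost conserved.} Let
\[
\cN(s)=\la i\cB(z)w,w\ra=\la i\cI\zeta,\zeta\ra+O(\eps^2\|w\|^2).
\]
By Lemma \ref{quanta}, for small $\eps$,
\begin{equation}\label{lower}
\|w\|^2\le C(|\cN|+\|\Pi_0\zeta\|^2).
\end{equation}
Since $iA$ is symmetric, $\la i\cB w,Aw\ra=-\la iA\cB w,w\ra$. Hence
\[
\frac{d\cN}{ds}=\big\la i(\eps D\cB-[A,\cB]+D_M\cB)w,w\big\ra+\la\partial_sw-Aw,\ 2w+Gw\ra,
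\]
where $G=i\cB+(i\cB)^*-2$ is bounded in $\cK$. In particular $\|Gw\|_{H^1_1}\le C\|w\|$. The operator $\Gamma_M$ is skew-symmetric, so
\[
\la\Gamma_Mw,w\ra=0,\qquad|\la\Gamma_Mw,Gw\ra|\le C|M|\,\|w\|^2 .
\]
Using (\ref{eqB}) and (\ref{eqw}) we find
\[
\Big|\frac{d\cN}{ds}\Big|\le C\big(|M|+\eta^2+\|\cR\|_{H^{-1}}\big)\|w\|+2|\la i\cR,w\ra| .
\]
We cover $[0,s_*]$ by at most $1+s_*$ intervals $I$, and we use (\ref{estM}), (\ref{boot}) and (\ref{stri}). This gives, on $[0,s_*]$,
\[
|\cN(s)|\le C\eta^2+C\Lambda\eta^2+C_\Lambda(1+s_*)\eta_*\eta^2 .
\]
Since $(1+s_*)\eta_*\le2c$, (\ref{zero}) and (\ref{lower}) yield
\[
\|w(s)\|^2\le(C\Lambda+C_\Lambda c)\,\eta^2 .
\]
Choose $\Lambda$ so that $C\Lambda\le\Lambda^2/8$. Then choose $c$ so small that (\ref{stri}) holds, $C_\Lambda c\le\Lambda^2/8$ and $\Lambda c\le c_1/2$. We get $\|w\|\le\Lambda\eta/2$, as required. \hfill$\square$

\subsection{Motion of the barycenter for $\alpha\le\gamma$}

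\begin{cor}\label{corH}
In the situation of Theorem \ref{stab},
\[
|H_h(t)|\le C\big(\ell^2+\eta(1+|t|)\big)\qquad\text{for }|t|\le c\,\eps/\eta_* .
\]
If $V(x)\ge c'|x|^2$ for large $|x|$, with $c'>0$, the factor $1+|t|$ can be omitted.
\end{cor}

\textbf{Proof.} Let $d(t)=1+(\int|x-X|^2\rho\,dx)^{1/2}$. By (\ref{data}) and (\ref{moment}), $\int|x-q_0|^2\rho\,dx\le C(1+|t|)^2$. A fixed fraction of the mass lies at bounded distance from $X$. Therefore $|X-q_0|$, and then $d(t)$, are at most $C(1+|t|)$. If $V$ grows quadratically, the bound $\int V\rho\le C$ gives $d(t)\le C$ in the same way.

Consider the probability density $\rho_\Phi(x)=\ell^{-N}|\Phi((x-X)/\ell)|^2/\|\Phi\|^2$, and let $q_\Phi$ be its barycenter. Its variance is $O(\ell^2)$, and the third derivatives of $V$ are bounded. Taylor's formula at $q_\Phi$ gives
\[
\Big|\nabla V(q_\Phi)-\int\nabla V\rho_\Phi\,dx\Big|\le C\ell^2 .
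\]
Since $\big||u|^2-|\Phi|^2\big|\le|w|(|u|+|\Phi|)$ and $\|\Phi\|^2=\sigma^2+O(\eta^2)$, the Cauchy--Schwarz inequality gives $\int|x-X|\,|\rho-\rho_\Phi|\,dx\le C\eta\,d(t)$. As $\nabla V$ is Lipschitz and $\int(\rho-\rho_\Phi)\,dx=0$, we get
\[
|\nabla V(q_h)-\nabla V(q_\Phi)|+\Big|\int\nabla V(\rho-\rho_\Phi)\,dx\Big|\le C\eta\,d(t).
\]
We conclude by (\ref{H}). \hfill$\square$

\medskip
\textbf{Proof of Theorem \ref{teo1}.} (a) Take $U_h=\sigma\Phi(q_0,\mathbf v)/\|\Phi(q_0,\mathbf v)\|$ and $\eta=2\eps^n$. Recall that $\eps$ is a positive power of $h$. So, if $n$ is large in terms of $k$, for small $h$ the hypotheses of Theorem \ref{stab} hold, $c\,\eps/\eta_*\ge h^{-k}$ and $\eta h^{-k}\le\ell^2$. Now apply Corollary \ref{corH}.

(b) Here $\mu=0$ and $\theta=1$. Apply Theorem \ref{stab} and Corollary \ref{corH} with $n=2$ and $\eta=C\eps^2$, noting that $\ell\le\eps$.

In both cases $\|u-U\|\le C\eta+\|\Phi-U\|\le C\eps^2$. \hfill$\square$

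\begin{rem}\label{opt1}
For the datum $U+w_0=U_h$, Taylor's formula in (\ref{H}) gives
\[
H_h(0)=-\frac{\||y|U\|^2}{2N\sigma^2}\,h^{2\beta}\,\nabla\Delta V(q_0)+o(h^{2\beta}).
\]
So the rate in Theorem \ref{teo1}(a) is attained whenever $\nabla\Delta V(q_0)\ne0$.
\end{rem}

\subsection{Motion of the barycenter for $\alpha>\gamma$}

\textbf{Proof of Theorem \ref{teo2}.} Now $\ell\le\delta\to0$.

\medskip\noindent\emph{Step 1. The concentration point.} By (\ref{energy}) and Lemma \ref{tail}, for each $t$ there is $\hat q(t)$ with $\int_{|x-\hat q|>r}\rho\le C(\delta^2+\ell^2/r^2)$ for all $r>0$. This integral is also at most $1$. Taking $r=1$, and then integrating over $0<r<1$, we get
\begin{equation}\label{conc}
\int_{|x-\hat q|>1}\rho\,dx\le C\delta^2,\qquad\int\min(|x-\hat q|,1)\rho\,dx\le C\delta .
\end{equation}
Since $(1+V)^{1-b}$ is Lipschitz and $\int V\rho\le K$, $V$ is bounded on the unit ball around $\hat q$, uniformly in $t$ and $h$. By (iii), so are its first and second derivatives. Outside this ball we use H\"older's inequality:
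\begin{equation}\label{far}
\int_{|x-\hat q|>1}(1+V)^\vartheta\rho\,dx\le C\delta^{2(1-\vartheta)}\qquad(0<\vartheta<1).
\end{equation}
By (\ref{cont}), (\ref{conc}) and (\ref{far}) with $\vartheta=b$,
\begin{equation}\label{force}
|\dot{\mathbf p}+\nabla V(\hat q)|\le C(\delta+\delta^{2-2b}).
\end{equation}

\medskip\noindent\emph{Step 2. Proof of (b).} Here $|x|\le C(1+V)^{1/a}$. Thus $\hat q$ is bounded, and (\ref{conc}), (\ref{far}) give $|q_h-\hat q|\le C(\delta+\delta^{2-2/a})$. By (\ref{force}),
\[
|H_h|\le C(\delta+\delta^{2-2b}+\delta^{2-2/a}).
\]
The Lipschitz continuity of $(1+V)^{1-b}$ forces $a(1-b)\le1$. So one of the last two exponents is at most $1$, and (b) follows.

\medskip\noindent\emph{Step 3. Proof of (a).} By (\ref{energy}) and (\ref{conc}),
\[
\int|\mathbf j|\,dx\le C_1:=\sqrt{2K},\qquad\int_{|x-\hat q|>1}|\mathbf j|\,dx\le C\delta .
\]
For a bounded Lipschitz function $F$, (\ref{conc}) and (\ref{cont}) give
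\[
\int F\rho\,dx=F(\hat q)+O(\delta),\qquad\frac d{dt}\int F\rho\,dx=\int\nabla F\cdot\mathbf j\,dx .
\]
Fix $t_1$ and let $|t-t_1|\le1$. The choice $F=\min(|x-\hat q(t_1)|,C_1+2)$ shows that $|\hat q(t)-\hat q(t_1)|\le C_1+1$ for small $h$. Next take for $F$ the components of $x-\hat q(t_1)$, truncated at $\pm(C_1+2)$. We obtain
\[
\hat q(t)-\hat q(t_1)=\int_{t_1}^t\mathbf p\,dt'+O(\delta).
\]
In other words, $\mathbf r(t)=\hat q(t)-\int_0^t\mathbf p\,dt'$ varies by $O(\delta)$ on intervals of length one. Choose $\chi\in C_c^\infty(-1,1)$ with $\sum_{l\in\mathbb Z}\chi(t-l)=1$, and set
\[
X_h(t)=\int_0^t\mathbf p\,dt'+\sum_{l\in\mathbb Z}\chi(t-l)\,\mathbf r(l).
\]
Then $X_h-\hat q=O(\delta)$ and $\ddot X_h-\dot{\mathbf p}=O(\delta)$, uniformly in $t$. Together with (\ref{conc}) and (\ref{force}), this proves (a). \hfill$\square$

\begin{rem}\label{opt2}
The exponent in Theorem \ref{teo2}(b) is optimal in the class $\cE_h\le K$, for $K$ large. Let $V\ge0$ be smooth and radial, equal to $|x|^2/2$ near $0$ and to $|x|^a$ for large $|x|$, so that $b=1-1/a$. Let $U^h(y)=\chi(\ell y)U(y)$, where $\chi$ is a radial cutoff equal to $1$ near $0$, and let $\mathbf e$ be a unit vector. Take $q_0=\mathbf v=0$ and
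\[
U+w_0=c_h\big(U^h+\delta\,U^h(\cdot-\ell^{-1}\delta^{-2/a}\mathbf e)\big),
\]
where $c_h=1+O(\delta^2)$ normalizes the mass. The second bump carries a fraction $\delta^2/(1+\delta^2)$ of the mass and sits at $x=\delta^{-2/a}\mathbf e$. Hence $\cE_h\le C$. For any solution as in (i), (\ref{H}) gives
\[
H_h(0)\cdot\mathbf e=(1+o(1))\,\delta^{2-2/a}-(a+o(1))\,\delta^{2/a},
\]
which has exactly the order stated in the theorem.
\end{rem}

\end{document}
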